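# A short proof that every braid is conjugate to a woven braid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kneissler proved that every conjugacy class of the braid group $B_n$ contains a woven braid, and he deduced a Markov theorem for woven braids that close to knots. We prove the stronger statement that the conjugating braid can be chosen in $B_{n-1}$. In this form the theorem follows by induction on $n$, and the inductive step is a single identity. The same strengthening gives the stabilization step of the Markov theorem at once, for links as well as knots.

## 1. Statements and previous work

Let $B_n$ be the braid group, with generators $\sigma_1,\dots,\sigma_{n-1}$ and pure subgroup $P_n$. We read braids from left to right and use the standard inclusions $1=B_0=B_1\subset B_2\subset\cdots$. Note that $\sigma_n$ commutes with every element of $B_{n-1}$. Put

$$A_{ij}=\sigma_{j-1}\cdots\sigma_{i+1}\,\sigma_i^2\,\sigma_{i+1}^{-1}\cdots\sigma_{j-1}^{-1}\quad(i<j),\qquad U_j=\langle A_{1j},\dots,A_{j-1,j}\rangle\subset P_j,$$

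with $U_1=1$.

**Definition** ([K, Definition 1]). Let $n=n_1+\dots+n_k$ with all $n_r\ge1$, and put $m_r=n_1+\dots+n_r$. Let $\pi$ be the product $\sigma_1\cdots\sigma_{n-1}$ with the letters $\sigma_{m_1},\dots,\sigma_{m_{k-1}}$ omitted. A braid is *woven of type* $(n_1,\dots,n_k)$ if it has the form

$$\pi\,u_1\cdots u_k,\qquad u_r\in U_{m_r}.$$

The closure of such a braid has $k$ components. The main theorem of [K] says that every braid is conjugate to a woven braid. We prove it in the following form.

**Theorem 1.** *For every $n\ge1$ and every $\beta\in B_n$ there is $\gamma\in B_{n-1}$ such that $\gamma\beta\gamma^{-1}$ is woven.*

We also prove the second theorem of [K]. Let $W_n^1$ be the set of woven braids of type $(n)$. Let $\nabla$ be the endomorphism of $P_n$ that deletes the first strand and adds a trivial last strand. On the generators $A_{ij}$ of $P_n$ it is given by $\nabla A_{1j}=1$ and $\nabla A_{ij}=A_{i-1,j-1}$ for $i\geq2$. Put $K_1=1$ and

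$$K_n=\{\,v\,\nabla(v)\cdots\nabla^{n-2}(v): v\in U_n\,\}\qquad(n\ge2).$$

A move of *type I* conjugates $\omega\in W_n^1$ by an element of $K_n$. A move of *type II*$^+$ replaces a woven braid $\omega\in B_n$ by $\omega\sigma_n^{\pm1}\in B_{n+1}$. A move of *type II*$^-$ is the reverse of a move of type II$^+$. All links are oriented.

**Theorem 2** ([K, Theorem 2]).

(a) *Moves of types I and II$^\pm$ take woven braids of type $(n)$ to woven braids of types $(n)$ and $(n\pm1)$, respectively.*

(b) *$K_n$ is a subgroup of $P_n$ and acts on $W_n^1$ by conjugation. Its orbits are the nonempty intersections of $W_n^1$ with conjugacy classes of $B_n$.*

(c) *Two one-component woven braids close to the same knot if and only if they are related by a finite sequence of moves of types I and II$^\pm$.*

### Previous work

The only earlier proof I know of the conjugacy theorem for all braids is Kneissler's [K, §2]. It starts with two lemmas on "free strings" and combing, and it conjugates the permutation of the braid into a standard form. It then removes the unwanted factors of the pure part one at a time by twisted conjugation, keeping track of which strings are already free. The required action of $\pi$ on the $A_{ij}$ is read from pictures.

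For Theorem 2(c), Kneissler reopens this construction to show that, when $k=1$, the conjugator can avoid $\sigma_1$. He then applies a rotation to move the conjugator into $B_{n-1}$. As he notes, this rotation does not preserve woven braids when $k\ge2$.

Belousov and Malyutin [BM, §1] point out that earlier results of Makanin [M] already give every knot a closed braid diagram made of two simple arcs. I rely on their account of Makanin's work. The weaker statement that every knot has some diagram made of two simple arcs goes back to Hotz [H] and has short proofs [O, AST]. That statement gives no information about braid conjugacy classes.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It needs no combed normal form, free strings, standard form for the permutation, or pictures. Its one classical ingredient, fact (A) below, is derived from the braid relations in the appendix. No result of [K] is assumed.

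The conclusion $\gamma\in B_{n-1}$ is obtained in [K] only for knots. Here it holds for all braids, and it makes the second pass through the construction and the rotation unnecessary.

The device of turning $a\sigma_nb$ into $ba\sigma_n$ is borrowed from the theory of Markov traces on Hecke algebras [J]. The case $k=1$ of the lemma below appears in [K, §3]. The proof of Theorem 2(b) follows Kneissler's outline, with an iteration in place of his use of unique combing.

## 2. Proof of Theorem 1

We use the following standard fact, which goes back to Artin [Ar].

> **(A)** The group $B_n$ normalizes $U_{n+1}$, and $B_nU_{n+1}$ is the group of all braids in $B_{n+1}$ whose permutation fixes $n+1$.

By definition, $\sigma_nA_{in}\sigma_n^{-1}=A_{i,n+1}$ and $\sigma_n^2=A_{n,n+1}$. Hence

$$\sigma_n^{-1}U_n\sigma_n=\sigma_n^{-2}\,(\sigma_nU_n\sigma_n^{-1})\,\sigma_n^{2}\subset U_{n+1}.\tag{1}$$

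**Lemma.** *If $\omega\in B_n$ is woven, $\varepsilon\in\{0,1\}$ and $u\in U_{n+1}$, then $\omega\sigma_n^\varepsilon u\in B_{n+1}$ is woven.*

*Proof.* Let $\omega=\pi u_1\cdots u_k$ have type $(n_1,\dots,n_k)$. By definition, $\omega u$ is woven of type $(n_1,\dots,n_k,1)$. Since $u_1,\dots,u_{k-1}\in B_{n-1}$ commute with $\sigma_n$, we have

$$\omega\sigma_nu=(\pi\sigma_n)\,u_1\cdots u_{k-1}\,(\sigma_n^{-1}u_k\sigma_n\,u).$$

By (1), this is woven of type $(n_1,\dots,n_{k-1},n_k+1)$. ∎

**Proof of Theorem 1.** The case $n=1$ is trivial. Assume the theorem for $B_n$, and let $\beta\in B_{n+1}$.

Suppose the strand of $\beta$ that ends at position $n+1$ starts at position $i$. Then $(\sigma_i\cdots\sigma_n)^{-1}\beta$ fixes $n+1$, where the product is empty if $i=n+1$. So by (A),

$$\beta=a\,\sigma_n^\varepsilon\,b\,u\qquad\text{with } a,b\in B_n,\quad \varepsilon\in\{0,1\},\quad u\in U_{n+1}.$$

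By induction there is $c\in B_{n-1}$ such that $\omega=c\,(ba)\,c^{-1}$ is woven. Put $\gamma=cb\in B_n$. Since $c$ commutes with $\sigma_n$,

$$\gamma\beta\gamma^{-1}=\omega\;\sigma_n^\varepsilon\;(\gamma u\gamma^{-1}).$$

The last factor lies in $U_{n+1}$ by (A), so this braid is woven by the Lemma. ∎

## 3. Proof of Theorem 2

### Part (b)

We may assume $n\ge2$. Put $\pi=\sigma_1\cdots\sigma_{n-1}$, so that $W_n^1=\pi U_n$. By (A), $U_n$ is normal in $P_n$. We claim that

$$\pi^{-1}\kappa\pi\equiv\nabla\kappa\pmod{U_n}\qquad\text{for all }\kappa\in P_n.\tag{2}$$

It suffices to check this for $\kappa=A_{ij}$. The braid relations give $\pi^{-1}\sigma_l\pi=\sigma_{l-1}$ for $2\le l<n$, which settles the case $i\ge2$. The same formula shows that $\pi^{-1}A_{1j}\pi$ is conjugate, by an element of $B_{n-1}$, to

$$\pi^{-1}\sigma_1^2\pi=(\sigma_2\cdots\sigma_{n-1})^{-1}\,\sigma_1^2\,(\sigma_2\cdots\sigma_{n-1}).$$

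This element lies in $U_n$ by repeated use of (1). So $\pi^{-1}A_{1j}\pi\in U_n$ by (A), which proves (2).

For $\omega=\pi u\in W_n^1$ and $\kappa\in P_n$ we have $\kappa^{-1}\omega\kappa=\pi\,(\pi^{-1}\kappa\pi)^{-1}u\,\kappa$. Therefore

$$\kappa^{-1}\omega\kappa\in W_n^1\iff\kappa\equiv\nabla\kappa\pmod{U_n}\iff\kappa\in K_n.\tag{3}$$

For the second equivalence, note that $\nabla^{n-1}$ is trivial. If $\kappa=v\,\nabla\kappa$ with $v\in U_n$, then iterating gives $\kappa=v\,\nabla(v)\cdots\nabla^{n-2}(v)$. Conversely, this product satisfies $\kappa=v\,\nabla\kappa$.

By (3), $K_n$ is the set on which two homomorphisms $P_n\to P_n/U_n$ agree, so it is a subgroup. Again by (3), it acts on $W_n^1$ by conjugation.

Finally, suppose that $\omega$ and $\omega'=\gamma^{-1}\omega\gamma$ both lie in $W_n^1$, where $\gamma\in B_n$. They induce the same $n$-cycle. The permutation of $\gamma$ commutes with this cycle and is therefore a power of it. So $\kappa=\omega^{-m}\gamma$ is pure for some integer $m$. Since $\kappa^{-1}\omega\kappa=\omega'$, (3) gives $\kappa\in K_n$. ∎

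### Part (a)

Type I is covered by (b). Type II$^+$ is the Lemma with $\varepsilon=1$ and $u=1$ or $u=\sigma_n^{-2}$. For type II$^-$ the statement holds by definition. ∎

### Part (c)

As in [K], we use the classical Markov theorem [Bi, Chapter 2]. It says that two braids have isotopic closures if and only if they are related by conjugations and by moves $\beta\leftrightarrow\beta\sigma_n^{\pm1}$, where $\beta\in B_n$ and $\beta\sigma_n^{\pm1}\in B_{n+1}$. We first prove a statement for all links.

**Proposition.** *Two woven braids have isotopic closures if and only if they are joined by a finite sequence of woven braids in which each step is a conjugation or a move of type II$^\pm$.*

*Proof.* These steps preserve the closure. Conversely, join the two braids by a sequence of Markov moves. For each step $\beta\leftrightarrow\beta\sigma_n^{\pm1}$, Theorem 1 gives $\gamma\in B_{n-1}$ such that $\omega=\gamma\beta\gamma^{-1}$ is woven. Since $\gamma$ commutes with $\sigma_n$,

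$$\gamma\,(\beta\sigma_n^{\pm1})\,\gamma^{-1}=\omega\sigma_n^{\pm1},$$

and this braid is woven by the Lemma. So the move $\omega\leftrightarrow\omega\sigma_n^{\pm1}$ joins the same two conjugacy classes as the original step. These moves, together with one conjugation inside each class visited, form the required sequence. ∎

If the closure is a knot, then every braid in the sequence has one component. By (b), each conjugation is then a move of type I. This proves (c). ∎

For links, the Proposition allows any conjugation between woven braids. We do not claim an explicit list of conjugators analogous to $K_n$.

## Appendix: fact (A) from the braid relations

We include this verification so that Theorem 1 rests on the braid relations alone. It uses (1), which came directly from the definition of $A_{ij}$.

**$B_n$ normalizes $U_{n+1}$.** We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$, $r=\sigma_{n-1}$ and $s=\sigma_n$. The group $B_{n-1}$ normalizes $U_n$ and commutes with $s$, so it normalizes $U_{n+1}=\langle s^2,\,sU_ns^{-1}\rangle$.

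It remains to treat $r$. The group $U_{n+1}$ is generated by

$$x=s^2,\qquad y=sr^2s^{-1},\qquad V=(sr)\,U_{n-1}\,(sr)^{-1}.$$

The relation $rsr=srs$ shows that $r^{-1}xr=y$ and that $r$ commutes with $yx=sr^2s$. It also gives $r=(sr)s(sr)^{-1}$. Hence $r$ centralizes $V$, because $s$ centralizes $U_{n-1}$. Therefore

$$r^{-1}U_{n+1}r=r^{-1}\langle x,\,yx,\,V\rangle\, r=\langle y,\,yx,\,V\rangle=U_{n+1}.$$

**The braids fixing $n+1$.** By the first part, $H=B_nU_{n+1}$ is a subgroup. Put $t_i=\sigma_i\cdots\sigma_n$ for $i\le n$, and $t_{n+1}=1$. For $1\le j\le n$ we have

$$\sigma_jt_i=\begin{cases}t_i\,\sigma_j& \text{if } j<i-1,\\ t_{i-1}&\text{if } j=i-1,\\ t_{i+1}\,(t_{i+1}^{-1}\sigma_i^2\,t_{i+1})&\text{if } j=i,\\ t_i\,\sigma_{j-1}&\text{if } j>i.\end{cases}$$

The factor in parentheses lies in $U_{n+1}$, by repeated use of (1) starting from $\sigma_i^2\in U_{i+1}$. So left multiplication by $\sigma_j$ exchanges $t_jH$ and $t_{j+1}H$ and fixes the other cosets $t_iH$. The union of these cosets is therefore all of $B_{n+1}$. A braid in $t_iH$ carries position $i$ to position $n+1$, so the braids fixing $n+1$ are exactly those in $t_{n+1}H=H$. ∎

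## References

[AST] C. Adams, R. Shinjo and K. Tanaka, *Complementary regions of knot and link diagrams*, Ann. Comb. 15 (2011), 549–563.

[Ar] E. Artin, *Theory of braids*, Ann. of Math. 48 (1947), 101–126.

[BM] Y. Belousov and A. Malyutin, *Meander diagrams of knots and spatial graphs: proofs of generalized Jablan–Radović conjectures*, Topology Appl. 274 (2020), 107122; arXiv:1803.10879.

[Bi] J. S. Birman, *Braids, Links, and Mapping Class Groups*, Ann. of Math. Studies 82, Princeton University Press, 1974.

[H] G. Hotz, *Arkadenfadendarstellung von Knoten und eine neue Darstellung der Knotengruppe*, Abh. Math. Sem. Univ. Hamburg 24 (1960), 132–148.

[J] V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987), 335–388.

[K] J. A. Kneissler, *Woven braids and their closures*, J. Knot Theory Ramifications 8 (1999), doi:10.1142/S0218216599000122; arXiv:q-alg/9512033. Numbering refers to the arXiv version.

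[M] G. S. Makanin, *On an analogue of the Alexander–Markov theorem*, Math. USSR-Izv. 34 (1990), 201–211.

[O] M. Ozawa, *Segment number of knots*, arXiv:0705.4348.
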